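\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title{A Characterization of the Symmetry Groups of Directed Acyclic Graphs that Admit Aldous--Hoover Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
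Jung, Lee, Staton and Yang proved an Aldous--Hoover representation for arrays that are invariant under all symmetries of the infinitely-branching DAG generated by a finite DAG. We allow any countable DAG with finite ancestor sets and any group of symmetries, and we determine exactly when every invariant array has such a representation. The conditions are the absence of algebraicity, a two-set independence property, and a Ramsey property for invariant random colorings. For amenable groups the last condition is the ordinary structural Ramsey property. In particular, the representation holds in every arity for every homogeneous relational structure with free amalgamation, such as the generic triangle-free graph. This answers a question of Braunfeld, Jahel and Marimon.

\medskip
\noindent Key words: Exchangeability, DAG-exchangeability, Aldous--Hoover representation, Homogeneous structures, Ramsey classes
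\end{abstract}

\section{Introduction}

In \cite{JLSY}, Jung, Lee, Staton and Yang attach an infinitely-branching directed acyclic graph (DAG) to every finite DAG, and study random arrays whose law is preserved by all of its symmetries. They show that such a \emph{DAG-exchangeable} array can be generated from independent uniform variables indexed by downward-closed sets, with each entry reading only the variables below it. This contains the theorems of Aldous and Hoover on separately exchangeable arrays \cite{Ald,Hoo} and that of Austin and Panchenko on hierarchically exchangeable arrays \cite{AP}.

In this work both the DAG and its symmetry group are allowed to vary, and we characterize the cases in which the representation remains valid.

Let $P$ be a countable DAG. Write $p\preceq q$ if there is a path from $p$ to $q$, and assume that each set $\dn q=\{p:p\preceq q\}$ is finite. A set of vertices is \textbf{closed} if it is finite and downward-closed, and $\cA$ denotes the collection of closed sets. Let $G$ be a group of automorphisms of $(P,\preceq)$, and write $G_A$ for the pointwise stabilizer of $A$. We take $G$ to be closed under pointwise convergence, which does not affect invariant laws. We call $G$ \textbf{branching} if no vertex $p$ is fixed by $G_{\dn p\setminus\{p\}}$. This excludes only vertices that are determined by their strict ancestors. If $P$ has no edges, it says that the permutation group $G$ has no fixed point.

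\begin{defi}\label{def:rep}
A \textbf{multi-index} is a tuple $\bar a$ of distinct vertices that lists a closed set $A$. An \textbf{array} is a family $X=(X_{\bar a})$ of random variables in a standard Borel space, indexed by the multi-indices. We write $X[B]$ for the part indexed by multi-indices inside $B$. The array is \textbf{$G$-exchangeable} if $(X_{g\bar a})\ed(X_{\bar a})$ for all $g\in G$. It has a \textbf{representation} if
\begin{equation}\label{eq:rep}
(X_{\bar a})_{\bar a}\ed\Big(f_{G\bar a}\big(U_C:C\in\cA,\ C\subseteq A\big)\Big)_{\bar a},
\end{equation}
where the $U_C$ are independent and uniform on $[0,1]$, the measurable function $f_{G\bar a}$ depends only on the orbit of $\bar a$, and its arguments are arranged according to the positions that $C$ occupies in $\bar a$.
\end{defi}

Our first two conditions on $G$ are the following.
\begin{itemize}
\item[(N)] \emph{No algebraicity.} If $A$ is closed and $p\notin A$, then the orbit $G_Ap$ is infinite.
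\item[(D)] \emph{Dissociation.} If $X$ is $G$-exchangeable, $A$ and $B$ are closed, and $g\in G_{A\cap B}$ satisfies $A\cap gB=A\cap B$, then $(X[A],X[B])\ed(X[A],X[gB])$. Here $B$ is identified with $gB$ through $g$.
\end{itemize}
The third condition refers to an auxiliary order. A linear order $<$ on $P$ is \textbf{generic} if, for all closed $A\subseteq B$, every linear order on $B$ that agrees with $<$ on $A$ is mapped increasingly into $(P,<)$ by some element of $G_A$. It need not extend $\preceq$. Under (N), a generic order exists and is unique up to the action of $G$; see Section~\ref{sec:result}. Fix one, and let $H\le G$ be the subgroup preserving it. A \textbf{coloring} is a map $\chi$ from $\cA$ to a finite set. It is \textbf{canonical on $B$} if $\chi(A)=\chi(A')$ whenever $A,A'\subseteq B$ lie in the same $H$-orbit.
\begin{itemize}
\item[(R)] \emph{Ramsey property in measure.} For every closed $B$, every $H$-exchangeable random coloring is canonical on $B$ with positive probability.
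\end{itemize}
We say that $G$ has the \textbf{ordered Ramsey property} if, for every closed $B$, every coloring is canonical on $hB$ for some $h\in H$. By iteration and compactness, this is the usual statement that the linearly ordered closed sets form a Ramsey class \cite{KPT}. It implies (R), because there are only countably many sets $hB$.

\begin{thm}\label{thm:main}
Let $G$ be branching. Every $G$-exchangeable array has a representation if and only if $G$ satisfies {\rm(N)}, {\rm(D)} and {\rm(R)}. If $G$ is amenable, then {\rm(R)} may be replaced by the ordered Ramsey property.
\end{thm}

Amenability means that every continuous action of $G$ on a nonempty compact Hausdorff space has an invariant probability measure. The theorem places no bound on the size of the multi-indices or on the number of orbits, and it represents all entries simultaneously. It is thus fine-grained in the sense of \cite{JLSY}.

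The three conditions can be verified in the following general situation. The \emph{free amalgam} of two relational structures over a common part is their union, made disjoint outside that part, with no further relations.

\begin{cor}\label{cor:free}
Let $\cM$ be a relational structure on $P$ whose relations include $\preceq$. Suppose that every isomorphism between closed substructures extends to an automorphism, and that every free amalgam of closed substructures over a closed subset is isomorphic to a closed substructure. Then every $\Aut(\cM)$-exchangeable array has a representation.
\end{cor}

The theorem of \cite{JLSY} is the case in which $\cM$ carries only the DAG and a labelling of its vertices (Example~\ref{ex:dag}). Lee \cite{Lee} has given a jointly exchangeable version of that theorem. The closest general results are those of Ackerman \cite{Ack} and Crane and Towsner \cite{CT1}, who obtain \eqref{eq:rep} for homogeneous structures with disjoint $n$-amalgamation for all $n$, and of Crane and Towsner \cite{CT2}, who allow this hypothesis to fail because of suitable equivalence relations. Without higher amalgamation, representations of this form have been limited to special arrays. Jahel and Tsankov \cite{JT} treat unary arrays. Braunfeld, Jahel and Marimon \cite{BJM} treat arrays whose arity, or growth rate, is small compared with the arity of the structure. Condition (D) is a form of the independence property found in \cite{JT} and studied under the name of dissociation by Barritault, Jahel and Joseph \cite{BJJ1,BJJ2}.

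Our proof borrows Austin's sated extensions \cite{Aus}, the Cauchy--Schwarz argument behind Gowers's box norms \cite{Gow}, a duplication construction like that of Host \cite{Host}, and the link between Ramsey properties and fixed points due to Kechris, Pestov and Todorcevic \cite{KPT}. The coding step is standard \cite{Kal05}. We use no earlier representation theorem.

Section~\ref{sec:examples} contains examples. Section~\ref{sec:result} proves that the conditions are necessary and reduces their sufficiency to one proposition, which is proved in Section~\ref{sec:proof}. Appendix~\ref{app:model} treats amenable groups and the corollaries, and Appendix~\ref{app:supp} contains the general lemmas used along the way.

\subsection{Applications to Homogeneous Structures}

Braunfeld, Jahel and Marimon ask whether invariant random expansions of arbitrary arity of a homogeneous structure with free amalgamation admit a representation of the Ackerman--Crane--Towsner form \cite[Question 7.4]{BJM}. Corollary~\ref{cor:free}, applied to a DAG without edges, shows that they do.

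For $\omega$-categorical structures, (D) also has a purely model-theoretic meaning. This gives a criterion in which no probability appears.

\begin{cor}\label{cor:cat}
Let $\cM$ be a countable $\omega$-categorical structure with no algebraicity whose automorphism group $G$ is amenable. Every $G$-exchangeable array has a representation if and only if $\cM$ has weak elimination of imaginaries and $G$ has the ordered Ramsey property. The ``if'' direction does not require amenability.
\end{cor}

The closed sets of a DAG are closed under unions. We do not address the different question in which the $U_C$ are indexed by a family without this property, such as the subspaces of a vector space.

\section{Examples}\label{sec:examples}

\begin{example}[DAG-exchangeability]\label{ex:dag}
Given a finite DAG $V$, let $P$ consist of the pairs $(v,\alpha)$ with $v\in V$ and $\alpha\in\N^{\dn v}$, ordered by restriction, and label $(v,\alpha)$ by $v$. The closed substructures are the finite labelled posets in which the labelling maps each $\dn p$ isomorphically onto some $\dn v$. This class is closed under free amalgamation, and a back-and-forth argument gives homogeneity.

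For closed $C\subseteq V$, an index $\alpha\in\N^C$ determines the closed set $\{(v,\alpha|_{\dn v}):v\in C\}$. These sets form one orbit for each $C$, and the closed subsets of such a set correspond to the restrictions $\alpha|_D$ with $D$ closed. Corollary~\ref{cor:free} therefore represents any DAG-exchangeable collection of arrays as $X_{C,\alpha}=f_C(U_{\alpha|_D}:D\subseteq C\text{ closed})$. This is the main theorem of \cite{JLSY}.
\end{example}

\begin{example}[New cases]\leavevmode
\begin{itemize}
\item[(a)] \emph{Triangle-free graphs.} An invariant array on the pairs of the generic triangle-free graph can be written as
\[
X_{ab}=f_{i}(U_\emptyset,U_a,U_b,U_{\{a,b\}}),
\]
where $i\in\{0,1\}$ records whether $a$ and $b$ are adjacent. The same formula defines an invariant array on the random graph, so every invariant array extends to graphs that contain triangles. The corresponding statements hold in all arities, and also for $K_n$-free graphs and tetrahedron-free hypergraphs.
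\item[(b)] \emph{Block matrices over a network.} Give each edge of the generic triangle-free graph infinitely many rows and columns, regarded as common children of its endpoints. Corollary~\ref{cor:free} then represents arrays that place a random matrix on every edge. The model combines a hierarchy with a forbidden configuration.
\item[(c)] \emph{Metric spaces.} The isometry group of the rational Urysohn space satisfies (N) and (D) by \cite{BJJ1}, and finite ordered metric spaces form a Ramsey class \cite{Nes}. So Theorem~\ref{thm:main} applies, although there are infinitely many orbits of pairs.
\end{itemize}
\end{example}

\begin{example}[Obstructions]
Condition (D) fails for an equivalence relation with infinitely many infinite classes, as one sees by giving each class a random label. Adding the classes to $P$ as parents of their members removes this obstruction; compare \cite{CT2}.

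Condition (R) fails for the generic two-graph, whose triples are those spanning an odd number of edges of the random graph. A uniformly random graph inducing the two-graph is an invariant coloring of pairs \cite{BJM}. It is never monochromatic on a set containing both a triple and a non-triple.
\end{example}

\begin{remark}
Our proof repeatedly enlarges the array, and this cannot be avoided. Let $X_{ij}=\varepsilon_i\delta_j$ with independent random signs. Every $X$-measurable event invariant under the stabilizer of one row, or of one column, is trivial. Nevertheless $X_{11}X_{12}X_{21}X_{22}=1$. So the entries need not be conditionally independent given the lower invariant $\sigma$-fields of $X$ itself. In particular, the intermediate proposition on symmetry arrays in Section 3.1 of the arXiv version of \cite{JLSY} also needs such an enlargement. Their main theorem holds as stated, by Example~\ref{ex:dag}.
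\end{remark}

\section{Main Result}\label{sec:result}

We first fix some conventions. If $e$ is a function of $X[A]$, then $ge$ denotes the same function of $X[gA]$; it depends only on $g|_A$. Under (N), Neumann's lemma \cite[Section 4.2]{Hod} says that for closed $A$ and finite $S,T\subseteq P\setminus A$ there is $g\in G_A$ with $gS\cap T=\emptyset$. When a group preserves a linear order, we index arrays by closed sets, merging the entries that list the same set. To \emph{store} finitely many variables at an index is to append them to its entry, in an arrangement determined by the linear order.

Assume (N), and give the vertices independent uniform labels $\xi_p$. The resulting order $<_\xi$ is almost surely generic, since Neumann's lemma provides infinitely many independent trials for each requirement. A back-and-forth argument shows that any two generic orders are conjugate under $G$, and that
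\begin{equation}\label{eq:hom}
\text{if $g\in G$ is increasing on a closed set, it agrees there with an element of $H$.}
\end{equation}
The group $H$ satisfies (N). Indeed, take any number of $G_A$-translates of $A\cup\dn p$ that are disjoint outside $A$, order their union so that each is ordered like the original, and use genericity and \eqref{eq:hom}.

An $H$-exchangeable array $X$ \textbf{induces} a $G$-exchangeable array $(\xi,X^*)$ as follows. Store $\xi_p$ at the multi-indices listing $\dn p$. Given $\xi$, let $X^*[B]$ have the law of $X[gB]$, where $g\in G$ is increasing from $(B,<_\xi)$ to $(P,<)$. By \eqref{eq:hom}, these laws are well defined and consistent. Given that $<_\xi$ agrees with $<$ on $B$, the law of $X^*[B]$ is that of $X[B]$.

\begin{lem}\label{lem:DH}
If $G$ satisfies {\rm(N)} and {\rm(D)}, then $H$ satisfies {\rm(D)}.
\end{lem}
\begin{proof}
Let $X$ be $H$-exchangeable, let $C=A\cap B$, and let $\varphi,\psi$ be bounded functions of $X[A]$ and $X[B]$. For $h\in H_C$ with $A\cap hB=C$, let $\sigma(h)$ be the order on $A\cup B$ pulled back from $A\cup hB$. Apply (D) to $(\xi,X^*)$ and condition on the order of the labels. This shows that $\E[\varphi\cdot h\psi]$ depends only on $\sigma(h)$; call it $c(\sigma(h))$.

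By genericity, every order on $A\cup B$ that agrees with $<$ on $A$ and on $B$ occurs as some $\sigma(h)$. Any two such orders are linked by swaps of adjacent elements $a\in A\setminus C$ and $b\in B\setminus C$. So suppose that $\sigma$ has $a$ just before $b$, and that $\sigma'$ is the result of swapping them.

In $\sigma$, replace each element outside $C$ by a block of copies indexed by $\N$, and interleave two of the blocks as $a_1<b_1<a_2<b_2<\cdots$. Using Neumann's lemma and genericity, realize this order one copy of $A$ or $B$ at a time. We get $u_i,v_j\in H_C$ such that $\E[u_i\varphi\cdot v_j\psi]$ equals $c(\sigma)$ for $i\le j$ and $c(\sigma')$ for $i>j$. Lemma~\ref{lem:half} gives $c(\sigma)=c(\sigma')$.
\end{proof}

The sufficiency part of Theorem~\ref{thm:main} will follow from its ordered version.

\begin{thm}\label{thm:ordered}
Let $H$ be a group of automorphisms of $P$ that preserves a linear order and satisfies {\rm(N)} and {\rm(D)}. Suppose that every $H$-exchangeable coloring is canonical on each closed set with positive probability. Then every $H$-exchangeable array has a representation.
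\end{thm}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:main}]
\emph{Sufficiency.} A $G$-exchangeable array $X$ is $H$-exchangeable. By Lemma~\ref{lem:DH} and Theorem~\ref{thm:ordered}, it is represented by functions $f_t$ indexed by the $H$-orbits $t$ of multi-indices. By \eqref{eq:hom} and genericity, an $H$-orbit amounts to a $G$-orbit together with an arbitrary ordering of the positions.

Take labels $\xi$ independent of $U$. Define $X'_{\bar a}$ using the function $f_t$ that corresponds to $G\bar a$ and the order $<_\xi$ on $\bar a$. Given $\xi$, the array $X'[B]$ has the law of $X[gB]$ for some $g\in G$, and hence that of $X[B]$. Encoding each pair $(U_{\dn p},\xi_p)$ by one uniform variable gives \eqref{eq:rep}.

\emph{Necessity of {\rm(D)}.} In \eqref{eq:rep}, the variables read by both $X[A]$ and $X[gB]$ are the $U_C$ with $C\subseteq A\cap B$, and $g$ fixes their indices.

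\emph{Necessity of {\rm(N)}.} Consider a represented array that contains independent uniform labels $\xi_p$, stored as above. Let $B=\dn p\setminus\{p\}$. Since $G$ is branching, there is $p'\ne p$ in $G_Bp$. The labels $\xi_p$ and $\xi_{p'}$ are conditionally i.i.d.\ given $U[B]=(U_C)_{C\subseteq B}$. For bounded $\psi$, the variance of $\E[\psi(\xi_p)\mid U[B]]$ therefore equals $\operatorname{Cov}(\psi(\xi_p),\psi(\xi_{p'}))=0$. As $\xi_p$ is a function of $U[B]$ and $U_{\dn p}$, it follows that
\begin{equation}\label{eq:fresh}
\xi_p\text{ is uniform and independent of }(U_C:C\ne\dn p).
\end{equation}
Suppose that $p\notin A$ and that $O=G_Ap$ is finite. Fix a listing $\bar a$ of $A$, and store the finite set $\{\xi_q:q\in gO\}$ at $g\bar a$ for each $g\in G$. In a representation of this array, $\xi_p$ lies in a finite set determined by $U[A]$. This contradicts \eqref{eq:fresh}.

\emph{Necessity of {\rm(R)}.} Let $\chi$ be an $H$-exchangeable coloring, let $B$ be closed, and represent the induced array $(\xi,\chi^*)$. For a large $N$, take independent uniform variables $V_{t,S}$, where $t$ is an $H$-orbit of closed sets and $S\subseteq[N]$. For each increasing injection $\alpha:B\to[N]$, substitute $V_{HC,\alpha(C)}$ for $U_C$ in the representing functions of the increasing multi-indices. This gives a copy $(\xi^\alpha,\chi^\alpha)$ of $(\xi,\chi^*)[B]$. The value $\chi^\alpha(A)$ depends on $(\alpha,A)$ only through $(HA,\alpha(A))$. Likewise $\xi^\alpha_p$ depends on $(\alpha,p)$ only through $(H\dn p,\alpha(\dn p))$, and this pair determines $\alpha(p)$.

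List the latter pairs by increasing size of $\alpha(\dn p)$. By \eqref{eq:fresh}, the corresponding labels are independent and uniform. So, with positive probability, $\xi^\alpha_p<\xi^\beta_q$ whenever $\alpha(p)<\beta(q)$. On this event every $\xi^\alpha$ induces the order $<$ on $B$.

On the other hand, if $N$ is large enough, Ramsey's theorem always yields an $\alpha$ for which $\chi^\alpha$ is canonical on $B$. There are finitely many $\alpha$. Hence, with positive probability, $<_\xi$ agrees with $<$ on $B$ and $\chi^*$ is canonical on $B$. This proves (R).
\end{proof}

\subsection{Representations over a Stabilizer}

From now until the end of Section~\ref{sec:proof}, $H$ is as in Theorem~\ref{thm:ordered}.

\begin{defi}
A \textbf{local pair} $(\Gamma,M)$ consists of $\Gamma=H_B$, where $B$ is closed, and a $\Gamma$-invariant set $M$ of minimal vertices of $P\setminus B$. We regard $M$ as a DAG without edges.
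\end{defi}

For finite $S\subseteq M$, the set $B\cup S$ is closed, so $(\Gamma_S,M\setminus S)$ is again a local pair.

\begin{prop}\label{prop:Rk}
The following holds for every $k\ge0$.
\begin{itemize}
\item[$(\mathrm A_k)$] For every local pair $(\Gamma,M)$, every $\Gamma$-exchangeable array $(Y_E:E\subseteq M,\ |E|\le k)$ has a representation.
\end{itemize}
\end{prop}

We will use representations through one observation. Let $Y$ be represented by $U$, let $F$ be a bounded function of $Y[D]$, and let $F'$ be a bounded function of the $Y_E$ with $E\not\supseteq D$. Then $F'$ depends only on the $U_E$ with $E\not\supseteq D$, and so
\begin{equation}\label{eq:star}
\E[FF']\neq0\quad\Longrightarrow\quad \E[F\mid U_E:E\subsetneq D]\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
We verify the hypothesis of Lemma~\ref{lem:sated} for the class of all $H$-exchangeable arrays on $\cA$. Let $e$ be a bounded function of $X[A]$ having nonzero inner product with a bounded function of the entries whose indices do not contain $A$. The case $A=\emptyset$ is trivial. Otherwise let $D$ be the set of maximal elements of $A$, and put $B=A\setminus D$. Let $M$ be the set of all minimal vertices of $P\setminus B$, and set $Y_E=X[B\cup E]$ for $E\subseteq M$ with $|E|\le|D|$.

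By Lemma~\ref{lem:box}, $e$ has positive inner product with a product of translates $\gamma e$, where $\gamma\in H_B$ and $\gamma D\neq D$. Represent $Y$ by $U$ using Proposition~\ref{prop:Rk}. Then \eqref{eq:star} gives $\E[e\mid U_E:E\subsetneq D]\ne0$.

Adjoin $U$ to $X$, conditionally independently given $Y$. The pair is $H_B$-invariant, so Lemma~\ref{lem:spread} extends it to an $H$-invariant family with one copy of $U$ for each coset $hH_B$. For $|E|<|D|$, store the corresponding copy of $U_E$ at $h(B\cup E)$. In this extension of $X$, the function $e$ has nonzero conditional expectation given the entries strictly below $A$.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\noindent{\bf Overview of the proof of Proposition~\ref{prop:Rk}}
\medskip

We replace each point of $M$ by infinitely many exchangeable copies. An entry of the resulting array depends on a set $C\subseteq M$ and on chosen copies of the points of a nonempty set $J\subseteq C$. For the stabilizer $\Gamma_J$, such an entry has arity $|C\setminus J|<|C|$, and this drop drives the induction.

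The inductive hypothesis supplies new variables separately for each $J$. Combining them can create new global randomness, which may be as complicated as the original array. Condition (R) lets us make this randomness constant while keeping the laws of the pieces. Since we cannot control which constant is selected, each piece must first be made ergodic. For this purpose we carry a second statement through the induction.

\begin{lem}\label{lem:local}
Every local pair $(\Gamma,M)$ satisfies {\rm(N)} and {\rm(D)}. Moreover, suppose that $\Gamma$ acts on a countable set $L$, each element of which is fixed by $\Gamma_S$ for some finite $S\subseteq M$. Then the support of every $\Gamma$-invariant probability measure on $[0,1]^L$ contains a $\Gamma$-fixed point.
\end{lem}
\begin{proof}
Write $\Gamma=H_B$. Condition (N) is inherited from $H$. Given a $\Gamma$-exchangeable array $Y$, take independent copies indexed by the cosets $hH_B$, as in Lemma~\ref{lem:spread}, and store the copy of $Y_E$ at $h(B\cup E)$. The result $\widetilde Y$ is $H$-exchangeable. Applying (D) to $\widetilde Y$ and closed sets containing $B$ gives (D) for $Y$.

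Let $y$ have an invariant law on $[0,1]^L$, let $L_0\subseteq L$ be finite, and let $\varepsilon>0$. Choose representatives $\ell_1,\dots,\ell_s$ of the orbits meeting $L_0$, and finite sets $S_i$ such that $\Gamma_{S_i}$ fixes $\ell_i$. Define $Y$ by storing $\lfloor y_{\gamma\ell_i}/\varepsilon\rfloor$ at $\gamma S_i$. Then $\widetilde Y$ takes finitely many values, so it is a coloring. Write each element of $L_0$ as $\gamma\ell_i$, and let the finite set $T\subseteq M$ contain all the corresponding sets $\gamma S_i$.

With positive probability $\widetilde Y$ is canonical on $B\cup T$. In that case, coordinates of $y$ in $L_0$ that lie in the same orbit differ by at most $\varepsilon$. This closed condition is therefore satisfied somewhere on the support. Compactness gives a fixed point.
\end{proof}

Let $I$ be a countable set of \textbf{sorts}. A \textbf{site} is a finite nonempty set $x\subseteq I\times\N$ with at most one point of each sort, and $\dom x$ is its set of sorts. Let $K_I$ be the group of finitely supported permutations of $I\times\N$ that preserve sorts. A \textbf{graded array} is a family $Z_\ell(x)$ indexed by a countable $K_I$-invariant set of pairs consisting of a label $\ell$ and a site $x$. Its subarrays are obtained by restricting to $K_I$-invariant sets of pairs. We may code all entries in $[0,1]$.

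A graded array is \textbf{ergodic} if its law is $K_I$-invariant and ergodic. The group $K_I$ clearly satisfies (N) and (D). So, by Lemma~\ref{lem:erg}, a $K_I$-invariant array is ergodic exactly when its parts on disjoint subsets of $I\times\N$ are independent. In particular, the ergodic laws form a weakly compact set.

\begin{lem}[Gluing]\label{lem:glue}
Let $(\Gamma,M)$ be a local pair acting on the sorts and labels of a graded array $Z$, with each sort and each label fixed by some $\Gamma_S$. Suppose that the law of $Z$ is invariant under $K_I$ and $\Gamma$. Then there is an ergodic $\Gamma$-invariant array on the same indices in which every ergodic subarray of $Z$ keeps its law.
\end{lem}
\begin{proof}
Since $\Gamma$ normalizes $K_I$, the ergodic decomposition of $Z$ under $K_I$ is a $\Gamma$-invariant measure $m$ on the compact set of ergodic laws. An ergodic subarray has its original law in $m$-almost every component. This is a closed condition, so it holds throughout the support of $m$. Taking moments embeds the set of laws equivariantly in $[0,1]^L$, where $L$ is the set of monomials in the entries. By Lemma~\ref{lem:local}, the support of $m$ contains a $\Gamma$-fixed law.
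\end{proof}

For a local pair $(\Gamma,M)$ and $k\ge0$, we consider two shapes of graded array $W_C(x)$, with labels $C\subseteq M$.
\begin{itemize}
\item[(a)] The set $I$ is finite and disjoint from $M$, and $\Gamma$ acts trivially on it. The indices are all $(C,x)$ with $|C|\le k$.
\item[(b)] The set $I$ is $M$. The indices are all $(C,x)$ with $|C|\le k+1$ and $\dom x\subseteq C$.
\end{itemize}
In both shapes $|C\setminus\dom x|\le k$. Order the indices by inclusion in both coordinates, and put $\widetilde\Gamma=K_I\rtimes\Gamma$. Since $\Gamma$ preserves a linear order, the stabilizer of an index in $\widetilde\Gamma$ fixes all smaller indices. An ergodic $\Gamma$-invariant array of either shape is called a \textbf{$k$-array}. The second statement of the induction is the following.
\begin{itemize}
\item[$(\mathrm B_k)$] For every local pair, every $k$-array has the law of $\big(f(V_{C'}(x'):(C',x')\le(C,x))\big)_{(C,x)}$, where the $V_{C'}(x')$ are independent and uniform and $f$ depends only on the $\widetilde\Gamma$-orbit of $(C,x)$.
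\end{itemize}
Sites are nonempty, so this representation uses no variable that is fixed by $K_I$.

\begin{prop}\label{prop:blow}
$(\mathrm B_k)$ implies $(\mathrm A_{k+1})$.
\end{prop}

\begin{prop}\label{prop:key}
Assume $(\mathrm A_k)$ and, if $k\geq1$, $(\mathrm B_{k-1})$. Let $W$ be a $k$-array, let $\lambda$ be an index, and let $e$ be a bounded function of $W_{\le\lambda}$. Suppose that $e$ has nonzero inner product with a bounded function of the entries $W_{\lambda'}$, $\lambda'\not\ge\lambda$. Then there is a $k$-array $(W,W')$ of the same shape such that $\E[e\mid(W,W')_{<\lambda}]\ne0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:Rk}]
Statement $(\mathrm A_0)$ is trivial. The class of $k$-arrays of a given shape is closed under increasing limits, by the independence criterion for ergodicity. Hence Proposition~\ref{prop:key} and Lemma~\ref{lem:sated} derive $(\mathrm B_k)$ from $(\mathrm A_k)$ and $(\mathrm B_{k-1})$, the latter being unnecessary for $k=0$. Proposition~\ref{prop:blow} then gives $(\mathrm A_{k+1})$.
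\end{proof}

\subsection{Proofs of Propositions \ref{prop:blow} and \ref{prop:key}}

\begin{proof}[Proof of Proposition~\ref{prop:blow}]
Let $Y$ be $\Gamma$-exchangeable, with constant entries on sets of size greater than $k+1$. Let $F=\{a_1<\dots<a_n\}\subseteq M$ and $N\in\N$. A \emph{blow-up} of $F$ is constructed as follows. Start with $D_0=F$. Obtain $D_j$ from $D_{j-1}$ by replacing $a_j$ with distinct points $a_j^1,\dots,a_j^N$ of its orbit under the pointwise stabilizer of $D_{j-1}\setminus\{a_j\}$. Such points exist by (N). Every map $a_j\mapsto a_j^{i_j}$ is then induced by an element of $\Gamma$. For a site $x\subseteq F\times[N]$, set
\[
W(x)=Y_{\{a^i:(a,i)\in x\}}.
\]

We claim that the law of $W$ does not depend on the choices made. We argue by induction on $n$, for all local pairs and all arrays at once; the case $n=0$ is empty. Put $a=a_n$. For finite $R\subseteq M\setminus\{a\}$ and distinct $a^1,\dots,a^N\in\Gamma_Ra$, consider
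\[
\big(Y_E,Y_{E\cup\{a^1\}},\dots,Y_{E\cup\{a^N\}}\big)_{E\subseteq R}.
\]
By (D), its law is unchanged when one $a^i$ is replaced by an unused point of $\Gamma_Ra$. So the law does not depend on the $a^i$ at all. These laws are consistent in $R$, and they define a $\Gamma_a$-exchangeable array $Y'$ on $M\setminus\{a\}$. The first $n-1$ steps of a blow-up of $F$ form a blow-up of $F\setminus\{a\}$ for the local pair $(\Gamma_a,M\setminus\{a\})$. The law of $W$ is read off from $Y'$ on this smaller blow-up, so the claim follows by induction.

Deleting points of $F$, deleting or relabelling copies, and applying an element of $\Gamma$ all turn blow-ups into blow-ups. The last operation does so because $\Gamma$ preserves the order. By the claim and Kolmogorov's theorem, we obtain an array $W(x)$ on all sites of $M\times\N$ that is invariant under $K_M$ and $\Gamma$.

By Lemma~\ref{lem:erg}, it suffices to treat the case in which $Y$ is ergodic under $\Gamma$. Then $Y_\emptyset$ is constant, and the parts of $Y$ on disjoint sets are independent. Hence $W$ is ergodic. Regard it as a $k$-array of shape (b), with $W_C(x)=W(x)$ if $\dom x=C$ and constant entries otherwise, and apply $(\mathrm B_k)$.

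The array $(W(E\times\{1\}))_{E\ne\emptyset}$ has the law of $(Y_E)_{E\neq\emptyset}$. Encoding $(V_E(J\times\{1\}))_{\emptyset\ne J\subseteq E}$ by one uniform variable $U_E$ gives a representation of $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $\lambda=(C,x)$, $J=\dom x$ and $D=C\setminus J$. Let $(\Gamma',M')$ be $(\Gamma,M)$ in shape (a) and $(\Gamma_J,M\setminus J)$ in shape (b). Let $W^J$ be the subarray of $W$ on the sites whose sorts lie in $J$. All of its labels $C'$ satisfy $|C'\setminus J|\le k$. For a site $z$ with $\dom z=J$, write $e(z)$ for the function $e$ with $x$ replaced by $z$.

\medskip\noindent\emph{Step 1: doubling the sorts.}
Split $\N$ into two copies of $\N$. This identifies $J\times\N$ with $\hat J\times\N$, where $\hat J=J\times\{0,1\}$. Call a site for $\hat J$ \emph{simple} if it never contains both sorts $(v,0)$ and $(v,1)$, and \emph{full} if it contains all sorts. Then $W^J$ is an ergodic array with sorts $\hat J$, carried by the simple sites. A full site $y$ has maximal simple subsites $y^\eta$, indexed by $\eta\in\{0,1\}^J$. Put
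\[
F(y)=\prod_{\eta}e(y^\eta),\qquad
Y_E(y)=\big(W_{C'}(z):C'\setminus J=E,\ z\subseteq y\text{ simple}\big).
\]
The array $Y(y)$ is $\Gamma'$-exchangeable on the subsets of $M'$ of size at most $k$. Its law does not depend on $y$, and $F(y)$ is a function of $Y(y)[D]$.

The group $\widetilde\Gamma$ acts on the DAG $M\sqcup(I\times\N)$, in which there is an edge from $v$ to each $(v,n)$ in shape (b), and no edge in shape (a). This action satisfies (N). The index $\lambda$ is the closed set $C\cup x$, whose maximal elements are the points of $D$ and of $x$. Lemma~\ref{lem:box} therefore gives
\[
\E\prod_{\omega\in\{0,1\}^D}\gamma_\omega F(y)>0,
\]
where $\gamma_\omega\in\Gamma'$, $\gamma_0=1$, and $\gamma_\omega D\ne D$ for $\omega\ne0$. By $(\mathrm A_k)$ and \eqref{eq:star}, there is a $\Gamma'$-invariant coupling of $Y(y)$ with variables $U=(U_E)_{|E|<k}$ such that
\begin{equation}\label{eq:c1}
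\E[F(y)\Phi]\neq0
\end{equation}
for some bounded function $\Phi$ of $(U_E)_{E\subsetneq D}$. If $D=\emptyset$, then $\Phi$ is constant. If $k=0$, the arrays $U$ and $V$ in this proof are empty.

\medskip\noindent\emph{Step 2: representing the new variables.}
Given $W^J$, sample arrays $U(y)$ independently for all full sites $y$, using the conditional law of $U$ given $Y(y)$. The graded array $(W^J,U)$ is $\Gamma'$-invariant. It is also ergodic, since its parts on disjoint subsets of $\hat J\times\N$ are independent.

Apply $(\mathrm B_{k-1})$ in shape (a) to $U$, with the pair $(\Gamma',M')$ and sorts $\hat J$. This represents $U$ by independent variables $V_E(z)$, and $(U,V)$ is ergodic and $\Gamma'$-invariant. Join $W^J$ and $V$ conditionally independently given $U$. By Lemma~\ref{lem:glue}, we may replace this joining by an ergodic $\Gamma'$-invariant one with the same laws of $(W^J,U)$ and $(U,V)$.

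Fix a full site $y$. Equation \eqref{eq:c1} still holds, and $\Phi$ is now a function of the $V_E(z)$ with $E\subsetneq D$ and $z\subseteq y$. Approximating $\Phi$ by sums of products, we find bounded functions $\psi_z$ of $(V_E(z))_{E\subsetneq D}$ such that
\begin{equation}\label{eq:c2}
\E\Big[\prod_\eta e(y^\eta)\prod_{\emptyset\ne z\subseteq y}\psi_z\Big]\ne0 .
\end{equation}

\medskip\noindent\emph{Step 3: removing the non-simple sites.}
Let $z$ be maximal among the non-simple sites still present in \eqref{eq:c2}. Every other factor depends only on entries whose sites do not contain $z$. Suppose that $\psi_z-\E\psi_z$ had nonzero inner product with the product of these factors. Lemma~\ref{lem:box}, applied to $K_{\hat J}$, would then give a product of translates of $\psi_z-\E\psi_z$ at distinct sites with positive mean. This is impossible, because the translates are independent and centered. We may therefore replace $\psi_z$ by its mean. Repeating the argument, we may assume that only simple sites occur in \eqref{eq:c2}.

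\medskip\noindent\emph{Step 4: freezing the second copy.}
Identify $J\times\{0\}$ with $J$. By exchangeability we may take $x=y^0$. Apart from $e(x)$ and $\psi_x$, each factor in \eqref{eq:c2} involves only points of $y\setminus x$ and of a proper subset of $x$. Keep $y\setminus x$ fixed, and group these factors as $h_{J'}(x|_{J'})$ for $J'\subsetneq J$. Letting the remaining points vary makes each $h_{J'}$ with $J'\ne\emptyset$ a graded array, while $h_\emptyset$ is a single variable.

Together with the parts of $W^J$ and $V$ on the sorts $J\times\{0\}$, these variables have a $K_J$-invariant law. Take its ergodic decomposition. In almost every component, $h_\emptyset$ is constant and the ergodic $(W^J,V)$ part keeps its law. The restricted $W^J$ has the law of the original $W^J$, by exchangeability. Let $V^J$ consist of the $V_E(z)$ with $|E|<|D|$ and $\dom z=J$.

Choosing a suitable component, we obtain an ergodic array $(W^J,V^J,h)$ such that $(W^J,V^J)$ is $\Gamma'$-invariant and
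\begin{equation}\label{eq:c3}
\E\Big[e(x)\,\psi_x\prod_{\emptyset\ne J'\subsetneq J}h_{J'}(x|_{J'})\Big]\ne0 .
\end{equation}
Let $T$ be the subarray of $(W^J,V^J)$ whose labels are contained in $C$. Then $(T,h)$ is ergodic, and its law determines the expectation in \eqref{eq:c3}.

\medskip\noindent\emph{Step 5: restoring the symmetry.}
Adjoin $V^J$ to $W$, conditionally independently given $W^J$. The pair is invariant under $K_I\rtimes\Gamma'$. Lemma~\ref{lem:spread} extends it to a $\widetilde\Gamma$-invariant array with a copy of $V^J$ for each coset of $\Gamma'$.

Next adjoin $h$, conditionally independently of everything else given $T$. Since $\Gamma_C$ acts trivially on $(T,h)$, the result is invariant under $K_I\rtimes\Gamma_C$. Apply Lemma~\ref{lem:spread} again. Finally, use Lemma~\ref{lem:glue} to make the whole array ergodic and $\Gamma$-invariant, keeping the laws of $W$ and $(T,h)$.

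Store $V_E(z)$ at $(E\cup(C\setminus D),z)$ and $h_{J'}(z)$ at $(C,z)$, and store their copies at the translated indices. Each index receives finitely many variables, so this defines a $k$-array $(W,W')$. The function $\psi_x$ reads only indices $(E\cup(C\setminus D),x)$ with $E\subsetneq D$, and $h_{J'}(x|_{J'})$ is stored at $(C,x|_{J'})$. All these indices are strictly below $\lambda$, so \eqref{eq:c3} proves the proposition.
\end{proof}

\appendix
\section{Model-Theoretic Criteria}\label{app:model}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
Let $G$ be amenable and satisfy (N). We must show that (R) implies the ordered Ramsey property. Suppose that a coloring $\chi_0$ is canonical on no $H$-translate of $B$. Write $\bar a$ for the increasing listing of a closed set $A$. Let $\Omega$ be the set of colorings $\kappa$ of the multi-indices, with the colors of $\chi_0$, such that for no $g\in G$ is $A\mapsto\kappa(g\bar a)$ canonical on $B$.

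The set $\Omega$ is compact and $G$-invariant. If it is nonempty, it carries an invariant measure, and the random coloring $A\mapsto\kappa(\bar a)$ violates (R). By compactness, it suffices to fix a closed set $C$ and satisfy the constraints with $gB\subseteq C$.

For any $N$, there is a closed set of distinct vertices $p^\alpha$, where $p\in C$ and $\alpha\in[N]^{\dn p}$, with the following property: for closed $A\subseteq C$ and $\alpha\in[N]^A$, the map $p\mapsto p^{\alpha|_{\dn p}}$ on $A$ is induced by an element of $G$. To construct it, start from $C$ and introduce the coordinates $q\in C$ one at a time. At the step for $q$, let $R$ be the closed set of current copies of the vertices $p\not\succeq q$. Replace the current set by $N$ of its $G_R$-translates that are disjoint outside $R$, and let $\alpha(q)$ specify the translate. Each step preserves the stated property. By genericity, we may also arrange that $p^\alpha<q^\beta$ whenever $\alpha(p)<\beta(q)$.

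For any multi-index $\bar c$ inside $C$ and any $S\subseteq[N]$ of the same size, let $\alpha$ send the successive entries of $\bar c$ to $S$ in increasing order. Put $\kappa_S(\bar c)=\chi_0(\{p^{\alpha|_{\dn p}}:p\in\bar c\})$. For large $N$, Ramsey's theorem gives $T\subseteq[N]$ of size $|C|$ such that $\kappa_S(\bar c)$ does not depend on $S\subseteq T$. Call this value $\kappa(\bar c)$.

If $gB\subseteq C$, choose $\alpha:gB\to T$ with $\alpha\circ g$ increasing. The map $b\mapsto(gb)^{\alpha|_{\dn gb}}$ is increasing, so by \eqref{eq:hom} it is induced by some $h\in H$. Thus $\kappa(g\bar a)=\chi_0(hA)$ for all closed $A\subseteq B$, and the constraint for $g$ holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Free amalgams of many copies of $A\cup\dn p$ over $A$ give (N).

Evans, Hubi\v cka and Ne\v set\v ril proved that, for every free amalgamation class of finite structures with relations and set-valued functions, the class of all linear orderings of its members is Ramsey \cite[Theorem 1.3]{EHN}. Add the set-valued function $p\mapsto\dn p$ to the language, so that the substructures are exactly the closed sets. Their theorem gives the ordered Ramsey property, and hence (R).

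For (D), let $C=A\cap B$. Construct copies $A_1,B_1,A_2,B_2,\dots$ of $A$ and $B$ over $C$ as follows. Amalgamate each $A_n$ freely over $C$ with everything constructed earlier. To add $B_n$, take the free amalgam of $n$ copies of $A\cup B$ over $B$. Identify its copies of $A$, which are free over $C$, with $A_1,\dots,A_n$, and amalgamate freely over $A_1\cup\dots\cup A_n$. By homogeneity, all these sets can be realized in $P$.

The pair $(A_i,B_j)$ is a copy of $(A,B)$ for $i\le j$, and is freely amalgamated over $C$ for $i>j$. By Lemma~\ref{lem:half}, the joint law of $(X[A],X[B])$ equals the joint law for a freely amalgamated pair. The same holds with $gB$ in place of $B$, which proves (D).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
We show that (D) is equivalent to weak elimination of imaginaries. The latter says that every open subgroup of $G$ contains some $G_A$, with $A$ finite, as a subgroup of finite index.

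Assume weak elimination. Jahel and Tsankov \cite[Section 3]{JT} prove that, in every measure-preserving action of $G$, the $G_A$-invariant and $G_B$-invariant $\sigma$-fields are conditionally independent given the $G_{A\cap B}$-invariant one. Conditional expectations on this last field are unchanged by $G_{A\cap B}$, so (D) follows.

Conversely, assume (D), and put $C=A\cap B$ and $V=\langle G_A,G_B\rangle$. Give the cosets of $V$ independent uniform labels, and store the label of $gV$ at $g\bar a$ and at $g\bar b$, where $\bar a$ and $\bar b$ list $A$ and $B$. By (D), every $g\in G_C$ with $A\cap gB=C$ lies in $V$. For arbitrary $g\in G_C$, choose $g'\in G_C$ such that $g'B$ meets $A\cup gA$ only in $C$. Then $g'$ and $g^{-1}g'$ lie in $V$, and hence $V=G_C$.

Thus every open subgroup contains $G_A$ for a least finite set $A$. The subgroup preserves this set, so $G_A$ has finite index in it.
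\end{proof}

\section{Supplementary Results}\label{app:supp}

\begin{lem}\label{lem:half}
Let $(u_i)$ and $(v_j)$ be bounded sequences in a Hilbert space. If $\langle u_i,v_j\rangle=c$ for $i\le j$ and $\langle u_i,v_j\rangle=c'$ for $i>j$, then $c=c'$.
\end{lem}
\begin{proof}
Pass to subsequences with weak limits $u$ and $v$. Both iterated limits of $\langle u_i,v_j\rangle$ equal $\langle u,v\rangle$.
\end{proof}

\begin{lem}\label{lem:spread}
Let $X$ be a $\Gamma$-invariant array, let $\Delta\le\Gamma$ have countable index, and let $(X,Z)$ be $\Delta$-invariant. Then there is a $\Gamma$-invariant array $(X,(Z^c)_{c\in\Gamma/\Delta})$, in which $\gamma$ carries $Z^c$ to $Z^{\gamma c}$, such that $(X,Z^\Delta)\ed(X,Z)$.
\end{lem}
\begin{proof}
Given $X$, sample the $Z^c$ independently. For $Z^{\gamma\Delta}$, use the conditional law of $Z$ given $X$, transported by $\gamma$. By $\Delta$-invariance, this kernel does not depend on the representative $\gamma$, up to null sets. So the joint law is $\Gamma$-invariant.
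\end{proof}

The next lemma is the box norm argument, adapted to a DAG.

\begin{lem}\label{lem:box}
Let $\Gamma$ act on a DAG and satisfy {\rm(N)}, and let $X$ be a $\Gamma$-invariant array indexed by closed sets. Let $A\ne\emptyset$ be closed, with maximal elements $m_1^0,\dots,m_n^0$, and let $e$ be a bounded function of $X[A]$. Suppose that $\E[eg]\ne0$ for a bounded function $g$ of the entries whose indices do not contain $A$.

Then there are distinct vertices $m_1^1,\dots,m_n^1\notin A$ and elements $\gamma_\omega\in\Gamma$, for $\omega\in\{0,1\}^n$, such that $\gamma_\omega$ fixes the non-maximal elements of $A$, sends each $m_i^0$ to $m_i^{\omega_i}$, and
\[
\E\prod_\omega\gamma_\omega e>0.
\]
\end{lem}
\begin{proof}
A closed set that does not contain $A$ omits some $m_i^0$. By approximation, we may assume that $g=g_1\cdots g_n$, where $g_i$ is a bounded function of $X[B_i]$ and $B_i$ is a closed set omitting $m_i^0$.

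Put $e_0=e$ and $A_0=A$. Suppose that $e_{i-1}$ is a function of $X[A_{i-1}]$, where $A_{i-1}=A\cup\{m_1^1,\dots,m^1_{i-1}\}$, and that $\E[g_iu]=c\ne0$ for $u=e_{i-1}\prod_{j>i}g_j$. The set $R=B_i\cup(A_{i-1}\setminus\{m_i^0\})$ is closed and omits $m_i^0$. Choose $\delta_1,\delta_2,\ldots\in\Gamma_R$ sending $m_i^0$ to distinct vertices. They all fix $g_i$, so
\[
|c|\le\|g_i\|_2\,\Big\|\frac1N\sum_{l\le N}\delta_lu\Big\|_2 .
\]
The diagonal terms in the square of the last norm contribute $O(1/N)$. Hence $\E[u\cdot\delta u]>0$ for some $\delta=\delta_l^{-1}\delta_{l'}$ with $l\ne l'$.

Set $m_i^1=\delta m_i^0$ and $e_i=e_{i-1}\cdot\delta e_{i-1}$. The vertex $m_i^1$ lies outside $A_{i-1}$ and has the same strict ancestors as $m_i^0$. For $j>i$, replace $g_j$ by $g_j\cdot\delta g_j$ and $B_j$ by $B_j\cup\delta B_j$; this set still omits $m_j^0$. The induction therefore continues. After $n$ steps we have $\E e_n>0$, and $e_n$ is the required product.
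\end{proof}

The following lemma combines a sated extension in the sense of \cite{Aus} with the usual coding argument.

\begin{lem}\label{lem:sated}
Let $\Gamma$ act on a countable poset $\Lambda$ in which every element has finitely many predecessors, all of them fixed by its stabilizer. Let $\cC$ be a class of $\Gamma$-invariant arrays on $\Lambda$ that is closed under increasing limits: if $(W^1,\dots,W^n)\in\cC$ for all $n$, then $(W^n)_{n\geq1}\in\cC$.

Suppose that, whenever $W\in\cC$ and a bounded function $e$ of $W_{\le\lambda}$ has nonzero inner product with a bounded function of $(W_{\lambda'})_{\lambda'\not\ge\lambda}$, there is an extension $(W,W')\in\cC$ with $\E[e\mid(W,W')_{<\lambda}]\neq0$. Then every $W\in\cC$ has the law of $\big(f_{\Gamma\lambda}(V_{\lambda'}:\lambda'\le\lambda)\big)_\lambda$, with independent uniform $V_\lambda$.
\end{lem}
\begin{proof}
We construct successive extensions $Z^0=W,Z^1,\dots$ in $\cC$. For every stage and every $\lambda$, fix a countable $L^2$-dense family of bounded functions $\varphi$ of the entry at $\lambda$. Schedule the pairs $(\lambda,\varphi)$ so that each is treated infinitely often after it appears. When treating $(\lambda,\varphi)$ at step $n$, choose $Z^n$ so that $\|\E[\varphi\mid Z^n_{<\lambda}]\|_2$ is within $1/n$ of its supremum over all extensions of $Z^{n-1}$ in $\cC$.

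Let $Z\in\cC$ be the limit. Any extension $Z'$ of $Z$ in $\cC$ extends every stage, so it increases none of these norms. Hence $\E[\varphi\mid Z'_{<\lambda}]=\E[\varphi\mid Z_{<\lambda}]$ for every bounded function $\varphi$ of $Z_\lambda$. Apply the hypothesis to $e=\varphi-\E[\varphi\mid Z_{<\lambda}]$. It shows that $Z_\lambda$ is conditionally independent of $(Z_{\lambda'})_{\lambda'\not\ge\lambda}$ given $Z_{<\lambda}$.

By invariance, the conditional law of $Z_\lambda$ given $Z_{<\lambda}$ is the same kernel along each orbit. Realize it as a measurable function of $Z_{<\lambda}$ and a uniform variable $V_\lambda$ \cite[Lemma 3.22]{Kal02}. List $\Lambda$ in a sequence compatible with its order, and sample the entries successively from these kernels. This reproduces the law of $Z$, and recursive substitution gives the required functions.
\end{proof}

\begin{lem}\label{lem:erg}
Let $\Gamma$ be a permutation group of a countable set that satisfies {\rm(N)} and {\rm(D)}. A $\Gamma$-exchangeable array is ergodic if and only if its parts on disjoint finite sets are independent. If every ergodic $\Gamma$-exchangeable array of arity at most $k$ has a representation, then so does every $\Gamma$-exchangeable array of arity at most $k$.
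\end{lem}
\begin{proof}
Let $\psi$ be a bounded function of $Y[B]$, and choose $\gamma_n$ such that $\gamma_nB$ eventually avoids every finite set. For a bounded function $\varphi$ of $Y[A]$, condition (D) shows that $\E[\varphi\cdot\gamma_n\psi]$ is eventually constant, with a value that does not depend on the sequence. So $\gamma_n\psi$ has a weak limit $\bar\psi$ that does not depend on the sequence, and $\bar\psi$ is therefore invariant. If $A\cap B=\emptyset$, then $\E[\varphi\psi]=\E[\varphi\bar\psi]$, again by (D). In the ergodic case $\bar\psi=\E\psi$, which proves independence. Conversely, independence implies ergodicity: approximate an invariant event by one depending on a finite set, and move that set off itself.

For the last assertion, take the ergodic decomposition under a countable subgroup with the same orbits on tuples. The families of representing functions form a Polish space under convergence in measure, and the represented law is a Borel function of the family. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} selects a family measurably for almost every component, and we may take jointly measurable versions. Split $U_\emptyset$ into two independent uniform variables, and use one of them to choose the component.
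\end{proof}

\end{document}
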